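\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\e}{\mathrm e}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\title[Sign patterns of Legendre-signed partition numbers]{Sign patterns of Legendre-signed partition numbers: resolution of a conjecture of Daniels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\emergencystretch=2em
\begin{abstract}
Let $\chi_D$ be the quadratic character of discriminant $D$, let $\epsilon=\pm1$, and define $\pp(n,\epsilon\chi_D)$ as the coefficient of $q^n$ in $\prod_{m\ge1}(1-\epsilon\chi_D(m)q^m)^{-1}$. Daniels showed that these numbers vanish on arithmetic progressions for the conductors $5$ and $17$, and conjectured that no other prime behaves in this way. We prove the conjecture, in a stronger form and for all quadratic characters.
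\begin{itemize}[leftmargin=1.5em]
\item The sequence has infinitely many zeros if and only if $D=5$ or $D=17$.
\item Its sign is eventually $\epsilon^n$, except precisely when $D\in\{5,8,12,17,24,28,33,40,57,60,105\}$ or $(D,\epsilon)=(21,1)$.
\item For a prime $D=p\equiv1\pmod 8$ with $p>17$, the terms of odd index have exact order $n^{-3/4}\exp\big(\pi\sqrt{(p-25)n/(6p)}\big)$.
\end{itemize}
The primes $p\equiv1\pmod8$ were the obstacle, because the leading circle-method amplitude is then zero at every odd $n$. A correction term at the cusp $q=-1$ takes its place. That term grows exactly when $p>25$, which singles out $17$. No machine computation is needed.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $D\neq1$ is a fundamental discriminant, $N=|D|$, and $\chi=\chi_D$ is the Kronecker symbol. We fix $\epsilon=\pm1$, put $f=\epsilon\chi$, and write
\begin{equation}\label{eq:P}
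P(q)=\prod_{m\ge1}\frac1{1-f(m)q^m}=\sum_{n\ge0}\pp(n,f)\,q^n .
\end{equation}
Thus $\pp(n,f)$ is the sum of $f(a_1)\cdots f(a_k)$ over the partitions $(a_1,\dots,a_k)$ of $n$. For $D=(-1)^{(p-1)/2}p$ with $p$ an odd prime, $\chi$ is the Legendre symbol $(\frac\cdot p)$, and the $\pp(n,f)$ are the \emph{Legendre-signed partition numbers} of Daniels \cite{D1}. He proved \cite{D2,D3} that
\begin{equation}\label{eq:known}
\begin{aligned}
\pp(n,\chi_5)&=0&&\text{for }n\equiv2\ (10),\qquad&\pp(n,\chi_{17})&=0&&\text{for }n\equiv17,19,25,27\ (34),\\
\pp(n,-\chi_5)&=0&&\text{for }n\equiv6\ (10),&\pp(n,-\chi_{17})&=0&&\text{for }n\equiv11,15,29,33\ (34).
\end{aligned}
\end{equation}
His search over $n\le10000$ and $p\le2000$ found no further candidate \cite{D3}. We state the resulting conjecture in our own words, allowing progressions of any modulus.

\begin{conjecture}[Daniels; see \cite{D1,D3}]\label{conj}
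If $p$ is an odd prime other than $5$ and $17$, then neither $\pp(n,(\frac\cdot p))$ nor $\pp(n,-(\frac\cdot p))$ vanishes identically on an arithmetic progression.
\end{conjecture}

\subsection*{Results}
Let $\cE=\{5,8,12,17,24,28,33,40,57,60,105\}$. We write $\Lambda$ for the von Mangoldt function and put $\ell=L'(0,\chi)$. For $D>0$, the number $\ell$ is the class number of $\Q(\sqrt D)$ times its regulator.

\begin{theorem}\label{thm:A}
For either value of $\epsilon$, we have $\pp(n,\epsilon\chi_D)=0$ for infinitely many $n$ if and only if $D\in\{5,17\}$. For these two discriminants, all but finitely many zeros lie in the progressions \eqref{eq:known}. In particular Conjecture~\ref{conj} holds.
\end{theorem}

\begin{theorem}\label{thm:B}
If $D\notin\cE$ and $(D,\epsilon)\ne(21,1)$, then $\epsilon^n\,\pp(n,\epsilon\chi_D)>0$ for all large $n$. In every other case $\epsilon^n\,\pp(n,\epsilon\chi_D)<0$ for all large $n$ in some arithmetic progression.
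\end{theorem}

\begin{theorem}\label{thm:C}
Let $D>0$ with $D\equiv1\pmod8$ and $D\notin\{17,33,57,105\}$. As $n\to\infty$ through odd integers,
\[
\pp(n,\epsilon\chi_D)\sim\epsilon\,\frac{\sqrt D\;\e^{\epsilon\ell/2-\Lambda(D)/4}}{2\sqrt\pi}\cdot\frac{B^{1/4}}{n^{3/4}}\,\e^{2\sqrt{Bn}},\qquad B=\frac{\pi^2(\varphi(D)-24)}{24D}.
\]
\end{theorem}

\begin{theorem}\label{thm:D}
For large $n$, the signs for the two exceptional primes are as follows. Each string starts at the residue $0$.
\begin{itemize}[leftmargin=2em]
\item For $D=5$, according to $n\bmod10$:
\[
{+}{+}0{-}{+}{+}{+}{-}{-}{+}\quad(\epsilon=1),\qquad {+}{-}{+}{-}{+}{+}0{+}{+}{-}\quad(\epsilon=-1).
\]
\item For $D=17$, the sign is $+$ when $n$ is even. When $n$ is odd it is, according to $n\bmod17$,
\[
0{+}0{+}{+}{+}{-}{-}0{+}0{-}{+}{-}{-}{-}{-}\quad(\epsilon=1),\qquad {+}{-}{-}{+}{-}{+}{+}{-}{-}{-}{+}00{-}{-}00\quad(\epsilon=-1).
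\]
\end{itemize}
\end{theorem}

Some cases were known. Daniels \cite{D1} gave asymptotic formulae for $\epsilon=1$ when the conductor is an odd prime or $D=8$. They rule out periodic vanishing for $p\ne5$ with $p\not\equiv1\pmod8$. For $p\equiv1\pmod8$ and odd $n$ their main term is zero, so they give only an upper bound. In \cite{D3} he derived Rademacher-type series for $p=5,13,17$ and both signs. We claim no novelty for what can be read off from those formulae, and this includes the patterns of Theorem~\ref{thm:D}. The main new points are the remaining primes $p\equiv1\pmod8$, which complete the conjecture, and the classification over all $D$ and both signs. The identities \eqref{eq:known} are quoted, not reproved.

\subsection*{The mechanism of failure}
We take our guiding idea from Padhi's resolution \cite{Padhi} of four conjectures of Schlosser and Zhou \cite{SZ}. When a leading amplitude vanishes on a residue class, one compares the first correction at the same cusps with the leading term at the next cusps. The sign pattern changes where the two growth rates cross. In \cite{Padhi} the moving parameter is a real exponent; here it is the discriminant.
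\begin{itemize}[leftmargin=2em]
\item \emph{The cusps $\pm1$.} Both have growth rate $A=\pi^2\varphi(N)/(24N)$, and together they produce the sign $\epsilon^n$. If $D>0$ and $D\equiv1\pmod8$, their leading terms cancel at odd $n$. What survives has rate $(1-24/\varphi(D))A$.
\item \emph{The cusps of order $N$.} These have rate $\theta A$, with $\theta$ explicit in terms of $L(2,\chi)$, and their amplitude oscillates. They tie with the cusps $\pm1$ for $D=5,21$, and overtake them for the ten members of $\cE\setminus\{5\}$.
\item \emph{Zeros.} The surviving term at $\pm1$ never has amplitude zero. Infinitely many zeros therefore require a tie ($D=5,21$), or that this term does not grow ($D=17,33$). Galois-theoretic arguments exclude $21$ and $33$.
\end{itemize}

\subsection*{Organisation}
\begin{itemize}[leftmargin=2em]
\item \S\S\ref{sec:growth}--\ref{sec:circle} set up the method: growth rates, expansions at the cusps that matter, and the circle method on one residue class.
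\item \S\ref{sec:generic} treats the generic discriminants and proves Theorem~\ref{thm:C}.
\item \S\ref{sec:exceptional} treats the other twelve and proves Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:D}.
\item \S\ref{sec:computations} lists the finite calculations.
\end{itemize}

\subsection*{Relation to earlier work}
The splitting \eqref{eq:split} of $\log P$ and the cancellation for $p\equiv1\pmod8$ go back to \cite{D1}. The saddle-point argument of \S\ref{sec:circle} is a standard one in the manner of Wright \cite{Wright}. It needs no modularity, so it also covers odd characters. He and Li \cite{HL} give a general formula for symmetric products, under a hypothesis that prevents correction terms from growing; such a term is exactly what we need. Banerjee, Bringmann, Heim and Kane \cite{BBHK} determine eventual sign patterns for two other families of theta quotients. Apart from \eqref{eq:known}, we use only Iseki's transformation formula \cite{Iseki} and classical facts on Gauss sums and $L$-functions.

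\section{The generating function: growth at roots of unity}\label{sec:growth}

\noindent\textbf{Notation.} We write $e(x)=\e^{2\pi ix}$ and $w=t+iy$ with $t>0$, and we put
\[
A=\frac{\pi^2\varphi(N)}{24N},\qquad M=\operatorname{lcm}(2,N),\qquad K=\frac{16N}{\varphi(N)}.
\]
The limit $w\to0$ is always taken uniformly in the cone $|y|\le Kt$. Implied constants may depend on $D$.

Expanding the logarithm of \eqref{eq:P} gives
\[
\log P(q)=\sum_{j\ge1}\frac{g_j(q^j)}j,\qquad g_j(x)=\sum_{n\ge1}f(n)^jx^n .
\]
For a root of unity $\xi$, let $m_j(\xi)$ be the mean value of the periodic sequence $n\mapsto f(n)^j\xi^n$. For a root of unity $\zeta$, define
\[
\lambda(\zeta)=\sum_{j\ge1}\frac{m_j(\zeta^j)}{j^2},\qquad \lambda^+(\zeta)=\frac{|\lambda(\zeta)|+\Rea\lambda(\zeta)}2 .
\]
Clearly $|\lambda(\zeta)|\le\pi^2/6$. Since $t/w$ lies on the circle $|z-\frac12|=\frac12$, we have
\begin{equation}\label{eq:plus}
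\Rea\big(\lambda(\zeta)/w\big)\le\lambda^+(\zeta)/t .
\end{equation}

\begin{lemma}[uniform approximation]\label{lem:soft}
Let $\eta>0$ and $Q_0\ge1$ be given, with $Q_0$ an integer. There are a multiple $Q$ of $Q_0$ and a constant $C$ such that
\[
\Big|\log P(\zeta\e^{-w})-\frac{\lambda(\zeta)}w\Big|\le\frac\eta t+C\qquad\text{whenever }\zeta^Q=1,\ 0<t\le1,\ |y|\le\pi/Q .
\]
In particular $\log P(\zeta\e^{-w})=\lambda(\zeta)/w+o(1/t)$ as $w\to0$, for each fixed root of unity $\zeta$.
\end{lemma}

\begin{proof}
Take an integer $J\ge2/\eta$ and put $Q=Q_0NJ!$. For $|q|=\e^{-t}$ we have $|g_j(q^j)|\le1/(jt)$, and also $|m_j|\le1$. So the terms $j>J$ contribute at most $1/(Jt)$ to each of $\log P$ and $\lambda(\zeta)/w$.

Let $j\le J$. The function $g_j$ is rational, and its poles are simple and lie at $N$-th roots of unity. Hence the poles of $w\mapsto g_j(\zeta^j\e^{-jw})$ are simple and lie in $(2\pi i/Q)\Z$. The residue at $0$ is $m_j(\zeta^j)/j$. After this polar part is subtracted, the function is bounded on the rectangle $0\le t\le1$, $|y|\le\pi/Q$. There are only finitely many pairs $(j,\zeta)$.
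\end{proof}

Define the real numbers
\begin{equation}\label{eq:uv}
u=\frac{\gcd(N,2)^2}{N^2}\prod_{p\mid N}(-p),\qquad v=\frac{24\sqrt N}{\pi^2\varphi(N)}\sum_{j\text{ odd}}\frac{\chi(j)}{j^2}.
\end{equation}
The Euler product shows that $v>0$. For $D<0$ we take $\sqrt D=i\sqrt N$.

\begin{lemma}[growth rates]\label{lem:lambda}
Let $\zeta=e(h/k)\ne\pm1$ with $\gcd(h,k)=1$. If $k=Nk'$ with $k'$ odd, then
\[
\lambda(\zeta)=\frac A{k'^2}\Big(u+f(h)\frac{\sqrt D}{\sqrt N}\,v\Big).
\]
For all other $k$, the number $\lambda(\zeta)$ is real and at most $A/4$. Moreover $u\le1/4$.
\end{lemma}

\begin{proof}
Let $m\ge2$ be the order of $\zeta^2$. For $j=2j'$ we have $f(n)^j=\sum_{d\mid\gcd(n,N)}\mu(d)$. So $m_j(\zeta^j)$ is the sum of $\mu(d)/d$ over those $d\mid N$ with $m\mid dj'$. The even $j$ therefore contribute
\begin{equation}\label{eq:even}
\frac{\pi^2}{24}\sum_{d\mid N}\frac{\mu(d)}d\,\frac{\gcd(m,d)^2}{m^2}=\frac A{m^2}\prod_{p\mid\gcd(m,N)}(-p)
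\end{equation}
to $\lambda(\zeta)$. This is at most $A/4$ if the product is empty, negative if it has one factor, and at most $A/m\le A/6$ otherwise. If $k=Nk'$ with $k'$ odd, then $m=k'N/\gcd(N,2)$. Every prime factor of $N$ divides this number, because $4\mid N$ when $N$ is even. So \eqref{eq:even} equals $Au/k'^2$, and $k'=1$ gives $u\le1/4$.

For odd $j$ we have $f^j=\epsilon\chi$. By Gauss's evaluation, $m_j(e(a/N))=f(a)\sqrt D/N$, while $m_j(\xi)=0$ if $\xi^N\ne1$. Thus an odd $j$ contributes only if $\zeta^j$ has order exactly $N$. This forces $k=Nk'$ and $j=k'j'$ with $k',j'$ odd. Summing over $j'$ gives the term containing $v$.
\end{proof}

Accordingly we put
\[
\theta=u+v\quad(D>0),\qquad\theta=\tfrac12\big(u+\sqrt{u^2+v^2}\big)\quad(D<0).
\]

\section{Cusp structure}\label{sec:cusps}

\subsection{The cusps \texorpdfstring{$\pm1$}{+1 and -1}}
Call an integer $r$ \emph{degenerate} if $D>0$, $D\equiv1\pmod8$ and $r$ is odd. Put
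\[
\alpha_r=\begin{cases}1-24/\varphi(D)&\text{if $r$ is degenerate},\\1&\text{otherwise},\end{cases}
\qquad R_r(w)=P(\e^{-w})+(-1)^rP(-\e^{-w}).
\]

\begin{proposition}\label{prop:real}
There are real numbers $\nu$ and $c_r$, with $\epsilon^rc_r>0$, such that
\[
R_r(w)\sim c_r\,w^{-\nu}\e^{\alpha_rA/w}\qquad(w\to0).
\]
If $D>0$, then $\nu=0$ and
\[
\e^{\Lambda(D)/4}c_r=\begin{cases}\epsilon\sqrt D\,\e^{\epsilon\ell/2}&\text{if $r$ is degenerate},\\
\e^{\epsilon\ell/2}+(-1)^r\e^{\epsilon(2\chi(2)-1)\ell/2}&\text{otherwise}.\end{cases}
\]
\end{proposition}

\begin{proof}
Separating even and odd $j$, we get
\begin{equation}\label{eq:split}
\log P(q)=H(q^2)+\epsilon U(q),\qquad H(q)=\sum_{j,n\ge1}\frac{\chi(n)^2}{2j}q^{nj},\qquad U(q)=\sum_{j\text{ odd}}\sum_{n\ge1}\frac{\chi(n)}jq^{nj}.
\end{equation}
The terms of $U$ with $n$ even add up to $\chi(2)U(q^2)$, so
\begin{equation}\label{eq:minus}
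U(-q)=2\chi(2)U(q^2)-U(q).
\end{equation}

\emph{Leading terms.} As functions of $w$, the series $H(\e^{-2w})$ and $U(\e^{-w})$ have the Mellin transforms
\[
2^{-1-s}\Gamma(s)\zeta(1+s)\zeta(s)\prod_{p\mid N}(1-p^{-s})\qquad\text{and}\qquad(1-2^{-1-s})\Gamma(s)\zeta(1+s)L(s,\chi).
\]
Move the inversion integrals to $\Rea s=-\frac12$; in the cone their integrands decay exponentially. Since $\Gamma(s)\zeta(1+s)=s^{-2}+O(1)$ near $0$, we obtain, with $\beta=L(0,\chi)$,
\begin{equation}\label{eq:HU}
H(\e^{-2w})=\frac Aw-\frac{\Lambda(N)}4+o(1),\qquad U(\e^{-w})=\frac\ell2+\frac\beta2\log\frac2w+o(1).
\end{equation}
By the class number formula, $\beta>0$ if $D<0$, whereas $\beta=0$ and $\ell>0$ if $D>0$. From \eqref{eq:split}--\eqref{eq:HU},
\[
P(\e^{-w})\sim\e^{\epsilon\ell/2-\Lambda(N)/4}\Big(\frac2w\Big)^{\epsilon\beta/2}\e^{A/w},\qquad\frac{P(-\e^{-w})}{P(\e^{-w})}\sim\rho^{-\epsilon},\qquad\rho=2^\beta\big(\e^\ell w^{-\beta}\big)^{1-\chi(2)}.
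\]
If $D<0$ and $\chi(2)\ne1$, then $\rho$ is a positive multiple of a negative power of $w$. So $R_r(w)\sim\epsilon^rP(\epsilon\e^{-w})$, which has the stated form. In the other cases $\rho$ is a constant. It exceeds $1$ unless $D>0$ and $\chi(2)=1$, when it equals $1$. For non-degenerate $r$, the factor $1+(-1)^r\rho^{-\epsilon}$ is therefore nonzero with sign $\epsilon^r$, and the claims follow.

\emph{The correction term.} Let $r$ be degenerate, so that $\chi$ is even and $\chi(2)=1$. Put $E(w)=\sum_{j,n\ge1}\chi(n)j^{-1}\e^{-njw}$. The functional equations of $\zeta$ and $L$ show that its Mellin transform satisfies
\[
\Gamma(s)\zeta(1+s)L(s,\chi)=\sqrt D\,\Big(\frac{4\pi^2}D\Big)^s\,\Gamma(-s)\zeta(-s)L(1-s,\chi).
\]
Move the inversion integral to $\Rea s=-\frac32$, passing simple poles at $0$ and $-1$, and replace $s$ by $-s$. This gives the exact formula
\[
E(w)=\ell+\tfrac12L(-1,\chi)\,w+\sqrt D\sum_{j,n\ge1}\frac{\chi(j)}j\,x^{4nj},\qquad x=\e^{-\pi^2/(Dw)}.
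\]
Now $U(\e^{-w})=E(w)-\frac12E(2w)$, and the linear terms cancel in this difference. Since $x\to0$ in the cone,
\[
U(\e^{-w})=\frac\ell2+O(|x|^2),\qquad U(\e^{-2w})=\frac\ell2-\frac{\sqrt D}2x+O(|x|^2).
\]
By \eqref{eq:minus}, $U(-\e^{-w})=\frac\ell2-\sqrt D\,x+O(|x|^2)$. Hence
\[
R_r(w)=\e^{H(\e^{-2w})+\epsilon\ell/2}\big(\epsilon\sqrt D\,x+O(|x|^2)\big).
\]
It remains to use \eqref{eq:HU} and the identity $A-\pi^2/D=\alpha_rA$.
\end{proof}

\subsection{The critical comparison}
For $D>0$ we have $L(2,\chi)=\pi^2D^{-3/2}B_{2,\chi}$, where $B_{2,\chi}=\frac1D\sum_{a=1}^D\chi(a)a^2$. So
\[
\theta=u+\frac{6(4-\chi(2))B_{2,\chi}}{D\,\varphi(D)}\qquad(D>0).
\]
This gives the following values. In the first table $\alpha_r=1$ for all $r$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccccccccc}
\toprule
$D$&5&8&12&21&24&28&40&44&60\\
\midrule
$B_{2,\chi}$&$\frac45$&2&4&8&12&16&28&28&48\\
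$\theta$&1&$\frac{11}8$&$\frac{13}6$&1&$\frac{37}{24}$&$\frac{17}{14}$&$\frac{43}{40}$&$\frac{89}{110}$&$\frac76$\\
\bottomrule
\end{tabular}

\medskip
\begin{tabular}{ccccccc}
\toprule
$D$&17&33&41&57&65&105\\
\midrule
$B_{2,\chi}$&8&24&32&56&64&144\\
$\theta$&$\frac8{17}$&$\frac{113}{165}$&$\frac{67}{205}$&$\frac{29}{57}$&$\frac5{13}$&$\frac{53}{105}$\\
$\alpha_1$&$-\frac12$&$-\frac15$&$\frac25$&$\frac13$&$\frac12$&$\frac12$\\
\bottomrule
\end{tabular}
\end{center}

\begin{proposition}\label{prop:theta}
If $D\notin\cE\cup\{21\}$, then $\alpha_r>\max(\theta,\frac14)$ for every $r$. For all $D$ we have $\theta\le\frac{13}6$.
\end{proposition}

\begin{proof}
Let $N_0$ be the odd part of $N$, which is squarefree, and put $g(N_0)=\prod_{p\mid N_0}(p+1)p^{-3/2}$. The values $g(p)$ are less than $1$ and decrease with $p$. The character $\chi$ takes the value $-1$ at some odd integer, so the sum in \eqref{eq:uv} is strictly less than $\frac{\pi^2}8\prod_{p\mid N_0}(1-p^{-2})$. Therefore
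\begin{equation}\label{eq:bounds}
|u|\le\frac1{N_0},\quad v<3g(N_0)\qquad\text{always};\qquad |u|=\frac1N,\quad v<\frac3{\sqrt2}\,g(N_0)\qquad\text{if }8\mid N .
\end{equation}

\emph{Negative $D$.} Here $\theta<1$ is equivalent to $v^2<4(1-u)$. If $N_0\ge5$, then $v^2<9g(5)^2<2.6$ and $4(1-u)\ge3.2$. For $D=-3,-8,-24$ we have $u=-\frac13,-\frac18,\frac1{24}$, and \eqref{eq:bounds} gives $v^2<\frac{16}3,\frac92,\frac83$ respectively. For $D=-4$ we have $u=-\frac12$ and $v<24/\pi^2<\sqrt6$. So $\theta<1$ in every case.

\emph{Positive $D$.} The numbers $g(13)$, $g(33)$ and $g(35)$ are all below $0.3$. Hence $g(N_0)<0.3$ unless $N_0\in\{1,3,5,7,11,15,21\}$, and outside this set $\theta<0.9+\frac1{13}<1$. The positive discriminants with $N_0$ in the set are those of the first table together with $56,88,120,168$. For these last four, $\theta<3g(7)/\sqrt2+\frac1{56}<0.94$. So $\theta<1$ unless $D\in\{5,8,12,21,24,28,40,60\}$, and $\theta\le\frac{13}6$ always.

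\emph{Degenerate classes.} Let $D>0$ and $D\equiv1\pmod8$. The quantity $g(p)(p-1)^{2/5}$ is below $1.02$ for $p=3$ and below $1$ for $p=5$. For $p\ge7$ it is at most $(1+1/p)p^{-1/10}<1$. Hence $g(D)<1.02\,\varphi(D)^{-2/5}$. If $\varphi(D)\ge64$, it follows that
\[
\theta<3.06\cdot64^{-2/5}+\tfrac1{65}<0.6<\tfrac58\le\alpha_1 .
\]
The squarefree $D\equiv1\pmod8$ with $D>1$ and $\varphi(D)<64$ are those of the second table. Two of them lie outside $\cE$, namely $41$ and $65$, and both satisfy $\alpha_1>\theta>\frac14$.
\end{proof}

Since $\frac19\cdot\frac{13}6<\frac14$, Lemma~\ref{lem:lambda} now gives
\begin{equation}\label{eq:minor}
\lambda^+(\zeta)\le A/4\qquad\text{for every $\zeta\ne\pm1$ whose order is not $N$}.
\end{equation}

\subsection{Exact data at the cusps of order \texorpdfstring{$N$}{N}}
Let $B_1(x)=x-\frac12$ and $B_2(x)=x^2-x+\frac16$. For $0<a,b<1$ and $\Rea z>0$, put
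\[
\cL(a,b,z)=-\sum_{j\ge0}\Big(\log\big(1-e(b)\e^{-2\pi(j+a)z}\big)+\log\big(1-e(-b)\e^{-2\pi(j+1-a)z}\big)\Big),
\]
with principal logarithms. Iseki's formula (\cite{Iseki}; see \cite[Thm.~3.5]{Apostol}) states that
\begin{equation}\label{eq:iseki}
\cL(a,b,z)=\frac\pi zB_2(b)+2\pi iB_1(a)B_1(b)-\pi zB_2(a)+\cL(1-b,a,1/z).
\end{equation}
For $D>0$ and $h$ coprime to $N$, define
\begin{equation}\label{eq:sh}
s_h=\sum_{\substack{0<a<N\\\gcd(a,N)=1}}B_1\Big(\frac aN\Big)B_1(b_{a,h}),\qquad b_{a,h}=\Big\{\frac{ah}N+\frac{1-f(a)}4\Big\},\qquad\Delta=\frac{96}{M\varphi(N)},
\end{equation}
where braces denote the fractional part. As $N\ge5$, we have $0<b_{a,h}<1$. Note that $s_{-h}=-s_h$.

\begin{lemma}\label{lem:exact}
Let $D>0$ and $f(h)=1$. Then
\[
P\big(e(h/N)\e^{-w}\big)=\e^{\pi is_h}\,\e^{\theta A/w-\kappa w}\,F_h\big(\e^{-\Delta A/w}\big),
\]
where $\kappa$ is a constant independent of $h$, and $F_h$ is holomorphic in the unit disc with $F_h(0)=1$.
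\end{lemma}

\begin{proof}
We have $f(a)e(ah/N)=e(b_{a,h})$, and $b_{N-a,h}=1-b_{a,h}$ because $f$ is even. Pairing the residues $a$ and $N-a$ in \eqref{eq:P} gives
\[
\log P\big(e(h/N)\e^{-w}\big)=\sum_{\substack{0<a<N/2\\\gcd(a,N)=1}}\cL\Big(\frac aN,\,b_{a,h},\,\frac{Nw}{2\pi}\Big).
\]
Apply \eqref{eq:iseki} to each term. The constant terms add up to $\pi is_h$, and the terms linear in $w$ do not involve $h$. Since $b_{a,h}\in\frac1M\Z$, each transformed series is a power series in $\e^{-4\pi^2/(MNw)}=\e^{-\Delta A/w}$. It has no constant term and converges in the unit disc. The coefficient of $1/w$ is $\theta A$ by Lemmas~\ref{lem:soft} and~\ref{lem:lambda}.
\end{proof}

\section{The circle method on a residue class}\label{sec:circle}
We add up the contributions of the $M$-th roots of unity before integrating, so that amplitudes cancel exactly. Put
\[
S_r(w)=\sum_{\xi^M=1}\xi^{-r}P(\xi\e^{-w}).
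\]

\begin{proposition}[sign criterion]\label{prop:circle}
Suppose that, as $w\to0$,
\[
S_r(w)=(c+o(1))\,w^{-\nu}\e^{B/w}+O\big(\e^{B'/t}\big),
\]
where $c\ne0$, $\nu$ is real, $B>A/4$ and $B'<B$. Then $c$ is real, and as $n\to\infty$ with $n\equiv r\pmod M$,
\[
\pp(n,f)\sim\frac c{2\sqrt{\pi B}}\Big(\frac Bn\Big)^{3/4-\nu/2}\e^{2\sqrt{Bn}}.
\]
\end{proposition}

\begin{proof}
Take $t=\sqrt{B/n}$ and cut the circle $|q|=\e^{-t}$ into $M$ equal arcs centred on the $M$-th roots of unity. For $n\equiv r\pmod M$, Cauchy's formula becomes
\[
\pp(n,f)=\frac1{2\pi}\int_{-\pi/M}^{\pi/M}S_r(w)\,\e^{nw}\,dy,\qquad|\e^{nw}|=\e^{B/t}.
\]

\emph{Outside the cone.} Fix $\eta>0$ with $A/4+\eta<B$, and take $Q$ from Lemma~\ref{lem:soft} with $Q_0=M$. Let $q=\xi\e^{-w}$ with $\xi^M=1$ and $Kt<|y|\le\pi/M$. Write $q=\zeta\e^{-w'}$ with $\zeta^Q=1$ and $|\Ima w'|\le\pi/Q$.
\begin{itemize}[leftmargin=2em]
\item If $\zeta^M\ne1$, then $\Rea(\lambda(\zeta)/w')\le A/(4t)$ by \eqref{eq:plus} and \eqref{eq:minor}.
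\item If $\zeta^M=1$, then $|\Ima w'|\ge|y|>Kt$, because $\xi$ is an $M$-th root of unity nearest to $q$. So $|\lambda(\zeta)/w'|\le\pi^2/(6Kt)=A/(4t)$.
\end{itemize}
In both cases $P(q)=O(\e^{(A/4+\eta)/t})$. This range and the error term $O(\e^{B'/t})$ therefore contribute $O(\e^{(2B-\eta')/t})$ for some $\eta'>0$.

\emph{Inside the cone.} Put $y=t\sigma$, so that $B/w+nw=\frac Bt\big(2-\frac{\sigma^2}{1+i\sigma}\big)$. The main term contributes
\[
\frac{t^{1-\nu}\e^{2B/t}}{2\pi}\int_{-K}^K(c+o(1))(1+i\sigma)^{-\nu}\exp\Big(-\frac Bt\cdot\frac{\sigma^2}{1+i\sigma}\Big)d\sigma .
\]
The exponential has modulus at most $\exp\big(-B\sigma^2/((1+K^2)t)\big)$. After rescaling $\sigma$ by $\sqrt t$, dominated convergence shows that the integral is asymptotic to $c\sqrt{\pi t/B}$. This proves the formula, and $c$ is real because $\pp(n,f)$ is.
\end{proof}

\begin{lemma}\label{lem:S}
For every $\eta>0$ the following hold as $w\to0$.
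\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item $S_r(w)=R_r(w)+O\big(\e^{(\max(\theta,1/4)+\eta)A/t}\big)$.
\item If $D>0$, then
\[
S_r(w)=R_r(w)+\e^{-\kappa w}\sum_{j\ge0}T_j(r)\,\e^{(\theta-j\Delta)A/w}+O\big(\e^{(1/4+\eta)A/t}\big).
\]
Here $\sum_jT_j(r)z^j$ converges for $|z|<1$, and
\[
T_0(r)=\sum_{h\bmod N,\ f(h)=1}\e^{\pi is_h}e(-rh/N)
\]
is real.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:soft} and \eqref{eq:plus}, $|P(\xi\e^{-w})|\le\e^{(\lambda^+(\xi)+o(1))/t}$. Part (a) follows from Lemma~\ref{lem:lambda} and \eqref{eq:minor}. For (b), apply Lemma~\ref{lem:exact} to the roots $e(h/N)$ with $f(h)=1$. The roots with $f(h)=-1$ have $\lambda=A(u-v)<A/4$, and the remaining $\xi\ne\pm1$ are covered by \eqref{eq:minor}. Finally, $T_0(r)$ is real because $s_{-h}=-s_h$.
\end{proof}

\section{The generic discriminants: proof of Theorem~\ref{thm:C}}\label{sec:generic}
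Suppose that $\alpha_r>\max(\theta,\frac14)$. By Lemma~\ref{lem:S}(a) and Proposition~\ref{prop:real}, Proposition~\ref{prop:circle} applies with $B=\alpha_rA$ and $c=c_r$. Hence
\begin{equation}\label{eq:generic}
\epsilon^n\,\pp(n,f)>0\qquad\text{for all large }n\equiv r\pmod M .
\end{equation}
By Proposition~\ref{prop:theta}, this covers every $r$ when $D\notin\cE\cup\{21\}$. By the second table, it also covers the even $r$ when $D\in\{17,33,57,105\}$.

Under the hypotheses of Theorem~\ref{thm:C} we have $D\notin\cE\cup\{21\}$, and every odd $r$ is degenerate. Then $\nu=0$ and $B=\pi^2(\varphi(D)-24)/(24D)$. Inserting the value of $c_r$ into Proposition~\ref{prop:circle} gives the stated formula. \qed

\medskip
The only prime conductors in $\cE\cup\{21\}$ are $5$ and $17$, so Conjecture~\ref{conj} is already proved at this point.

\section{The exceptional discriminants: proofs of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:D}}\label{sec:exceptional}
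Now let $D\in\cE\cup\{21\}$, so that $D>0$ and $\theta>\frac14$. Call $r$ \emph{open} if \S\ref{sec:generic} does not cover it. Thus the odd $r$ are open for $D=17,33,57,105$, and all $r$ are open for the other eight discriminants. We shall need the following values of \eqref{eq:sh}.
\begin{center}
\begin{tabular}{ccll}
\toprule
$D$&$\epsilon$&$h$&values\\
\midrule
5&$1$&1&$10s_h=1$\\
5&$-1$&2&$10s_h=-3$\\
17&$1$&1, 2, 4, 8&$17s_h=7,\ 10,\ 1,\ -16$\\
17&$-1$&3, 5, 6, 7&$17s_h=-5,\ -5,\ 0,\ 4$\\
21&$1$&1, 4, 16&$42s_h=23,\ -13,\ 11$\\
33&$1$&1, 4, 16, 25, 31&$198s_h=149,\ 149,\ -283,\ 113,\ -139$\\
33&$-1$&7, 10, 13, 19, 28&$198s_h=5,\ 5,\ -103,\ 41,\ 41$\\
\bottomrule
\end{tabular}
\end{center}
In each row the listed $h$ represent the pairs $\pm h$ with $f(h)=1$, so
\begin{equation}\label{eq:T0}
T_0(r)=2\sum_{h\text{ listed}}\cos\big(\pi s_h-2\pi rh/N\big).
\end{equation}

\subsection{Failure of the pattern for \texorpdfstring{$D\ne5,21$}{D other than 5, 21}}\label{sec:fail}
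Here $\theta>\alpha_r$ for every open $r$. By Lemma~\ref{lem:S}(b) and Proposition~\ref{prop:circle} with $B=\theta A$,
\begin{equation}\label{eq:signT}
\pp(n,f)\text{ has the sign of }T_0(r)\text{ for large }n\equiv r\ (M),\quad\text{if $r$ is open and }T_0(r)\ne0 .
\end{equation}
If $D$ is even, then $r\mapsto\epsilon^rT_0(r)$ is a nonzero combination of nontrivial characters of $\Z/M\Z$. It is real with mean zero, so it takes a negative value. If $D$ is odd, the same holds for $r\mapsto\epsilon T_0(r)$ on $\Z/N\Z$, and the odd $r$ meet every class modulo $N$. In both cases $\epsilon^n\pp(n,f)<0$ for all large $n$ in some class modulo $M$.

\subsection{Non-vanishing for \texorpdfstring{$D=8,12,24,28,40,57,60,105$}{eight discriminants}}\label{sec:net}
For open $r$ we have $\theta>\alpha_r>\frac14$, and the tables give:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccccccccc}
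\toprule
$D$&8&12&24&28&40&57&60&105\\
\midrule
$\Delta$&3&2&$\frac12$&$\frac27$&$\frac3{20}$&$\frac4{171}$&$\frac1{10}$&$\frac1{105}$\\
$(\theta-\alpha_r)/\Delta$&$\frac18$&$\frac7{12}$&$\frac{13}{12}$&$\frac34$&$\frac12$&$\frac{15}2$&$\frac53$&$\frac12$\\
\bottomrule
\end{tabular}
\end{center}
The last row contains no integer, so none of the rates $\theta-j\Delta$ in Lemma~\ref{lem:S}(b) equals $\alpha_r$.

If $T_j(r)\ne0$ for some $j$ with $\theta-j\Delta>\alpha_r$, take the least such $j$. Then Proposition~\ref{prop:circle} applies with $B=(\theta-j\Delta)A$ and $c=T_j(r)$. If there is no such $j$, it applies with $B=\alpha_rA$ and $c=c_r$. Either way $c\neq0$, so the class of $r$ contains only finitely many zeros.

\subsection{The ties \texorpdfstring{$D=5,21$}{D = 5, 21}}\label{sec:ties}
Here $\theta=\alpha_r=1$ and $\chi(2)=-1$. Put
\[
\fS(r)=\e^{-\Lambda(D)/4}\big(\e^{\epsilon\ell/2}+(-1)^r\e^{-3\epsilon\ell/2}\big)+T_0(r).
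\]
Whenever $\fS(r)\ne0$, Proposition~\ref{prop:circle} applies with $B=A$ and $c=\fS(r)$.

\emph{$D=5$.} We have $\e^\ell=(1+\sqrt5)/2$. To three decimals,
\[
\fS(r)=\begin{cases}0.851+0.325(-1)^r+2\cos\frac{\pi(1-4r)}{10}&(\epsilon=1),\\[2pt]0.526+1.376(-1)^r+2\cos\frac{\pi(3+8r)}{10}&(\epsilon=-1).\end{cases}
\]
Outside the classes \eqref{eq:known} these numbers exceed $0.3$ in absolute value. Their signs are those of Theorem~\ref{thm:D}.

\emph{$D=21$.} We have $\e^\ell=(5+\sqrt{21})/2$, so $\gamma=\e^{\ell/2}=(\sqrt7+\sqrt3)/2$. Moreover $T_0(r)$ is a sum of six roots of unity, and $\gamma^3-\gamma^{-1}>10$. For $\epsilon=-1$ this shows at once that $\fS(r)$ has the sign $(-1)^r$.

Let $\epsilon=1$. The number $\gamma^{-1}=(\sqrt7-\sqrt3)/2$ is a Galois conjugate of $\gamma$. So $\gamma\pm\gamma^{-3}$ has a conjugate of absolute value greater than $10$, while every conjugate of $T_0(r)$ has absolute value at most $6$. Hence $\fS(r)\ne0$ for all $r$. At $r=18$ each cosine in \eqref{eq:T0} equals $\cos(7\pi/6)$, so
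\[
\fS(18)=\gamma+\gamma^{-3}-3\sqrt3<0 .
\]

\subsection{The cases \texorpdfstring{$D=17,33$}{D = 17, 33}}\label{sec:last}
For odd $r$ we now have $\alpha_r<0$, so the argument of \S\ref{sec:net} is unavailable. We use \eqref{eq:signT} instead.

\emph{$D=33$.} For both values of $\epsilon$, every listed $h$ satisfies $h\equiv1\pmod3$ and $198s_h\equiv5\pmod{36}$. Thus $198s_h-12rh\equiv5-12r\pmod{36}$, and \eqref{eq:T0} becomes
\[
T_0(r)=\omega Z+\overline{\omega Z},\qquad\omega=e\Big(\frac{5-12r}{396}\Big),
\]
where $Z$ is a sum of five $11$-th roots of unity. Since $Z\equiv5$ modulo the prime $1-e(1/11)$, we have $Z\ne0$. If $T_0(r)=0$, then $\omega^2=-\bar Z/Z$ lies in $\Q(e(1/11))$. But the order of $\omega^2$ is divisible by $9$, and the roots of unity in that field have order dividing $22$. So $T_0(r)\ne0$ for all $r$.

\emph{$D=17$.} With $C(x)=2\cos(2\pi x/17)$, formula \eqref{eq:T0} reads
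\[
T_0(r)=\begin{cases}C(2r-5)+C(8r+8)-C(r+5)-C(4r+8)&(\epsilon=1),\\C(6r)+C(7r-2)-C(3r-6)-C(5r-6)&(\epsilon=-1).\end{cases}
\]
The four terms cancel in pairs for $r\equiv0,2,8,10$ and for $r\equiv11,12,15,16\pmod{17}$, respectively. For odd $r$ these are exactly the classes \eqref{eq:known}. To three decimals, the values $C(0),\dots,C(8)$ are
\[
2,\quad1.865,\quad1.478,\quad0.891,\quad0.185,\quad-0.547,\quad-1.205,\quad-1.700,\quad-1.966 .
\]
They show that $|T_0(r)|>0.06$ on all other classes, with the signs of Theorem~\ref{thm:D}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The zero entries are \eqref{eq:known}. The other entries come from \S\ref{sec:ties} for $D=5$, and from \eqref{eq:generic} and \S\ref{sec:last} for $D=17$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $D\notin\{5,17\}$, then each class modulo $M$ contains only finitely many zeros, by \eqref{eq:generic} and \S\S\ref{sec:net}--\ref{sec:last}. For $D=5$ and $D=17$ the claims follow from Theorem~\ref{thm:D}.
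\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The pattern holds for $D\notin\cE\cup\{21\}$ by \eqref{eq:generic}, and for $(D,\epsilon)=(21,-1)$ by \S\ref{sec:ties}. It fails on a progression for $D\in\cE\setminus\{5\}$ by \S\ref{sec:fail}, and for $(21,1)$ because $\fS(18)<0$. For $D=5$ it fails on $n\equiv3\pmod{10}$ when $\epsilon=1$, and on $n\equiv5\pmod{10}$ when $\epsilon=-1$.
\end{proof}

\section{Computations}\label{sec:computations}

\subsection*{What the proofs rely on}
There are three kinds of finite calculation, all small enough to do by hand.
\begin{enumerate}[leftmargin=2em]
\item \emph{Fifteen values of $B_{2,\chi}$.} They come from the defining sum, or more quickly from Siegel's formula $B_{2,\chi}=\frac25\sum_b\sigma_1\big((D-b^2)/4\big)$, summed over integers $b\equiv D\pmod2$ with $b^2<D$. The closest comparison is at $D=105$, where $B_{2,\chi}=\frac45(42+60+42+24+12)=144$ and $\theta-\alpha_1=\frac1{210}$.
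\item \emph{The rational numbers $s_h$.} After pairing $a$ with $N-a$, each is a sum of at most ten terms. For $D=5$ and $\epsilon=h=1$, for example, $s_1=2\big(\frac9{100}-\frac4{100}\big)$.
\item \emph{Decimal values} of $g$ in Proposition~\ref{prop:theta}, and of the amplitudes in \S\S\ref{sec:ties}--\ref{sec:last}.
\end{enumerate}
The amplitudes for $D=5$ and $D=17$ were calculated without using \eqref{eq:known}. That they vanish on precisely the ten classes found by Daniels is an independent check on the phases.

\subsection*{What is not determined}
The point from which the sign patterns hold depends on $D$, and we have not made it explicit. In particular we do not list the finitely many sporadic zeros, such as $\pp(5,-\chi_5)=0$.

\end{document}
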